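\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\P{\mathbb P}\def\E{\mathbb E}
\def\O{\mathcal O}\def\cC{\mathcal C}\def\K{\mathcal K}
\def\M{\overline{\mathcal M}}
\def\ev{\mathrm{ev}}\def\vir{\mathrm{vir}}\def\ch{\mathrm{ch}}\def\Td{\mathrm{Td}}
\def\tr{\mathrm{tr}}\def\Ob{\mathrm{Ob}}\def\nod{N_{\mathrm{nod}}}
\def\lr#1{\langle#1\rangle}
\def\pf{\noindent{\it Proof: }}

\begin{document}

\title{Gopakumar-Vafa vs.\ Gromov-Witten Invariants\\ of Holomorphic Symplectic Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Results}

Suppose $X$ is a smooth complex projective variety of dimension $m\ge4$ with a holomorphic symplectic form, and $\beta\in H_2(X;\Z)$ is nonzero. Denote by $M_{g,k}$ the space of stable $k$-marked genus-$g$ maps to $X$ in the class $\beta$. The symplectic form gives the obstruction sheaf of $M_{g,k}$ a trivial quotient, and so the usual Gromov-Witten invariants vanish. Removing this quotient produces the {\it reduced} virtual class $[M_{g,k}]$, of complex dimension
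$$(m-3)(1-g)+k+1.$$
Thus only the genera $0$ and $1$ matter if $m\ge6$, and only the genera $0$, $1$, and $2$ if $m=4$. For $\gamma_1,\ldots,\gamma_k\in H^*(X;\Z)$, put
$$\lr{\gamma_1,\ldots,\gamma_k}_g=\int_{[M_{g,k}]}\ev_1^*\gamma_1\cdots\ev_k^*\gamma_k\in\Q.$$
We call $\beta$ {\it primitive} if its image in $H_2(X;\Z)/\mathrm{torsion}$ is indivisible. Even for a primitive class, these numbers have denominators in positive genus.

For Calabi-Yau threefolds, the formula of Gopakumar and Vafa turns Gromov-Witten invariants into integers; this is proved in \cite{IP}. Analogous formulas are proposed for Calabi-Yau fourfolds in \cite{KP} and for fivefolds in \cite{PZ}. In \cite{COT}, Cao, Oberdieck, and Toda propose one for the reduced invariants of holomorphic symplectic fourfolds, where genus two enters. If $m=4$ and $\beta$ is primitive, they define $n_1(\gamma)$, for $\gamma\in H^4(X;\Z)$, and $n_2$ by
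\begin{align}
\label{n1}\lr{\gamma}_1&=n_1(\gamma)-\frac1{24}\lr{\gamma,c_2}_0,\\
\label{n2}\lr{\ }_2&=n_2-\frac1{24}n_1(c_2)+\frac1{2\cdot24^2}\lr{c_2,c_2}_0+\frac1{24}\nod.
\end{align}
Here $c_2=c_2(TX)$, and
\begin{equation}\label{nod}
\nod=\frac12\bigg(\int_{[M_{0,2}]}(\ev_1\times\ev_2)^*\Delta_X-\int_{[M_{0,1}]}\frac{\ev^*c(TX)}{1-\psi}\bigg)
\end{equation}
is the virtual number of nodal rational curves; $\Delta_X$ is the diagonal class and $\psi$ is the first Chern class of the cotangent line. These definitions are obtained under the hypothesis that all curves in $X$ move in smooth families of the expected dimensions. It is conjectured in \cite{COT} that the numbers $\lr{\gamma_1,\ldots,\gamma_k}_0$, $n_1(\gamma)$, and $n_2$ are always integers. The conjecture is checked there, by computing the invariants, for products of two K3 surfaces and for $T^*\P^2$. The invariants of the Hilbert square of a K3 surface are computed there assuming a holomorphic anomaly equation. We are not aware of an earlier general result in genus one or two.

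The main result of this paper, Theorem~\ref{main}, proves this conjecture for every primitive class on every simply connected $X$, and so on every projective hyperk\"ahler fourfold. Neither a classification of such fourfolds nor any transversality is needed. The same theorem covers all higher dimensions, with (\ref{n1}) replaced by
\begin{equation}\label{n1gen}
n_1(\gamma)=\lr{\gamma}_1+\frac1{24}\int_{[M_{0,0}]}\pi_*(\ev^*\gamma)\cdot\pi_*\Big\{\frac{\ev^*c(TX)}{1-\psi}\Big\}_{m-2},
\end{equation}
where $\pi\colon M_{0,1}\to M_{0,0}$ is the universal curve and the subscript is the complex degree. If $X$ is not simply connected, we obtain the same conclusions only for classes that are not sums of two curve classes. Imprimitive classes are not treated.

\subsection{Summary}

Our starting point is the obstruction-bundle method of \cite{Z}, which adapts an idea of Taubes \cite{T} and provides the analysis for \cite{I}. In \cite{Z}, a symplectic invariant is compared with an actual count of maps. In the applications described there, the difference is concentrated near the maps that contract a component $\Sigma$ of positive genus. It is governed by the obstruction bundle with fiber $H^{0,1}(\Sigma)\otimes TX$ over a space of maps of lower genus, together with the gluing parameters at the nodes.

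We cannot assume that the reduced invariants count anything. The role of the actual count is instead played by a holomorphic Euler characteristic, which is always an integer. By Kawasaki's formula, it differs from the Gromov-Witten invariant by contributions from the maps with automorphisms. After a deformation of $X$, these are again maps with contracted components of positive genus. Their contributions again involve only the obstruction bundle and the gluing parameters. We do not compute most of them. We match them with the contributions to other Euler characteristics, whose remaining terms are the corrections in (\ref{n1}) and (\ref{n2}).

The virtual Kawasaki formula is used to prove integrality in genus zero by Chou and Lee \cite{CL} and by Chou \cite{Ch}. The way we cut a map with an automorphism into pieces comes from Givental and Tonita \cite{GT}. The spaces of Subsection~\ref{lines} are family versions of those in Pandharipande's computation of degenerate contributions \cite{P}.

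In Section~\ref{spaces}, we describe the maps with automorphisms for $X$ and for families of lines. Section~\ref{integ} contains the comparison and the main theorem. Three computations and a deformation argument are postponed to Section~\ref{tech}.

\subsection{Fundamental Notation}\label{notation}

On each space of pointed curves, $\E$ is the Hodge bundle, $\lambda=c_1(\E)$, and $L$ is the cotangent line at a marked point, with $\psi=c_1(L)$. We omit pullbacks, and put $\Lambda_tW=\sum t^i\Lambda^iW$. On $\M_{1,1}$, we have $L=\E$ and $\int\lambda=\frac1{24}$.

We use three standard facts about the reduced theory; see \cite{MP,KL,KT,COT}.
\begin{itemize}
\item[(R1)] The class $[M_{g,k}]$ is the virtual class of a perfect obstruction theory. Its virtual tangent bundle $T^{\vir}$ is the usual one plus $\O$ in K-theory. It is pulled back under the forgetful maps and satisfies the usual splitting formula along contracted components.
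\item[(R2)] The reduced invariants, including descendants, are unchanged under K\"ahler deformations of $X$ along which $\beta$ remains a Hodge class.
\item[(R3)] If $X=X_1\times X_2$ with both factors holomorphic symplectic and $\beta=(\beta_1,\beta_2)$ with $\beta_1,\beta_2\neq0$, then $[M_{g,k}]=0$.
\end{itemize}

For a projective scheme $Z$, let $G(Z)$ be the Grothendieck group of coherent sheaves and $\tau\colon G(Z)\to H_*(Z;\Q)$ the Riemann-Roch map \cite{F}. This map commutes with pushforwards, and $\tau(\O_Z)=\Td(Z)\cap[Z]$ if $Z$ is smooth. The group $G(Z)$ is generated by the classes $\phi_*\O_{Z'}$, where $\phi\colon Z'\to Z$ is a resolution of a subvariety.

A {\it sector} of a Deligne-Mumford stack is a connected component $S$ of its inertia stack. The points of $S$ are objects with an automorphism $h$, and $S$ is {\it twisted} if $h\ne1$. A K-class $W$ splits over $S$ into the eigenbundles $W_\zeta$ of $h$. Put
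$$\tr\,W=\sum_\zeta\zeta\,\ch\,W_\zeta,\qquad
\K(W)=\Td(W_1)\Big/\tr\,\Lambda_{-1}\Big(\sum_{\zeta\ne1}W_\zeta^\vee\Big).$$
The next theorem is the virtual version of Kawasaki's formula \cite{Ka}. It is proved for Euler characteristics in \cite{To}; the homology-valued form is the combination of \cite{EG} and \cite{RS}.

\begin{thm}\label{kawasaki}
Suppose $M$ is a proper Deligne-Mumford quotient stack with a projective coarse space $p\colon M\to\underline M$ and a perfect obstruction theory that has a global resolution. For every vector bundle $W$ on $M$,
$$\tau\big(p_*(W\otimes\O^{\vir}_M)\big)=\sum_Sp_*\big(\tr\,W\cdot\K(T^{\vir}M)\cap[S]^{\vir}\big),$$
where $[S]^{\vir}$ is defined by the fixed part of the obstruction theory. In particular, the degree of the right-hand side is the integer $\chi(M,W\otimes\O^{\vir}_M)$.
\end{thm}

\section{Spaces of Maps with Ghosts}\label{spaces}

\subsection{Indecomposable Classes}

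The class $\beta$ is {\it indecomposable} if it is not a sum of two nonzero effective classes. We assume this through the end of Subsection~\ref{genus2}. Put
$$F=M_{0,0},\qquad \cC=M_{0,1},\qquad V=TX.$$
Since $V\cong V^\vee$, the odd Chern classes of $V$ vanish rationally.

\begin{lmm}\label{indec}
(1) Every stable map in the class $\beta$ is nonconstant on exactly one irreducible component of its domain. Every automorphism of the map is the identity on this component.\\
(2) The spaces $M_{0,k}$ are projective schemes, $\pi\colon\cC\to F$ is a $\P^1$-bundle, and $M_{0,2}=\cC\times_F\cC$.\\
(3) If $m=4$, there exist $a_i\in\Z$ and morphisms $\phi_i\colon F_i\to F$ from smooth projective varieties of dimension at most $2$ such that
$$\O_F^{\vir}=\sum_ia_i\,\phi_{i*}\O_{F_i}\in G(F),\qquad
[M_{0,0}]=\sum_{\dim F_i=2}a_i\,\phi_{i*}[F_i]\in H_4(F;\Q).$$
\end{lmm}

\pf (1) Two nonconstant components, or a multiply covered one, would decompose $\beta$. Thus the nonconstant component is unique and is mapped birationally onto its image.\\
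(2) Stable curves of genus zero have no automorphisms, so by (1) neither do the points of $M_{0,k}$. An unmarked genus-zero stable map has no contracted components, again by (1).\\
(3) The class $\O_F^{\vir}$ is the restriction to the zero section of the structure sheaf of a cone of dimension $r+2$ in a rank-$r$ vector bundle over $F$. Flat pullback from $F$ to this bundle is surjective on Chow groups. By induction on the dimension, every sheaf on the bundle with support of dimension at most $r+2$ is therefore, in $G$-theory, the pullback of a combination of sheaves on $F$ with supports of dimension at most $2$. This gives the first identity. The second is the top part of $\tau$ applied to the first, since $\tau(\O_F^{\vir})=\Td(T^{\vir}F)\cap[M_{0,0}]$.

\subsection{Families of Lines}\label{lines}

In dimension four, we compare $X$ with simpler objects that have the same genus-zero data.

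\begin{dfn}
A \underline{family of lines} is a triple $(F,\cC,V)$, where $F$ is a smooth projective variety of dimension at most $2$, $\pi\colon\cC\to F$ is a $\P^1$-bundle, and $V$ is a rank-$4$ vector bundle on $\cC$. It is \underline{regular} if the vertical tangent bundle $T_\pi$ is given as a subbundle of $V$.
\end{dfn}

For a family of lines, put $N=V-T_\pi\in K(\cC)$. We now denote by $M_{g,k}$ the space of stable maps of degree one onto the fibers of $\pi$, and by $[M_{g,k}]^{\mathrm{rel}}$ its virtual class relative to $F$. The latter has dimension $\dim F+2g+k$. Let $\rho$ be the projection of the universal curve and $f$ the universal map to $\cC$. For $W\in K(\cC)$, define
$$\Ob(W)=R\pi_*W-R\rho_*f^*W\in K(M_{g,k}).$$
For each such map $f\colon C\to\P^1$, we have $f_*\O_C=\O_{\P^1}$, and $R^1f_*\O_C$ is a torsion sheaf of length $g$. These torsion sheaves thus form a flat family. If $W$ is a vector bundle, $\Ob(W)$ is the pushforward of its tensor product with this family, and so is a vector bundle of rank $g\cdot\mathrm{rk}\,W$. Put
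\begin{equation}\label{modelclass}
[M_{g,k}]=c_{3g}\big(\Ob(N)\big)\cap[M_{g,k}]^{\mathrm{rel}}.
\end{equation}
This class has dimension $\dim F-g+k$.

If the family is regular, $N$ is a vector bundle. Adding $\Ob(N)$ to the obstructions, we obtain a perfect obstruction theory on $M_{g,k}$ with virtual class (\ref{modelclass}). Its virtual tangent bundle is the sum of $R\rho_*f^*V$, the tangent complex of the stack of domains, and the class $TF-R\pi_*N$ pulled back from $F$. It therefore behaves under the gluing of contracted components exactly as for a target with tangent bundle $V$. Parts (1) and (2) of Lemma~\ref{indec} hold here as well, and $\O_F^{\vir}=\O_F$.

By a {\it setup} we mean either a pair $(X,\beta)$ with $\beta$ indecomposable or a regular family of lines; in the second case $m=4$. In a setup with $m=4$, let $D\subset M_{0,2}$ be the locus where $\ev_1=\ev_2$. We give it the virtual tangent bundle $T^{\vir}M_{0,2}-V$ and denote the degree of its virtual class by $\delta$. For $(X,\beta)$, $\delta$ is the first integral in (\ref{nod}). For a family of lines, $D$ is the diagonal of $\cC\times_F\cC$, and
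\begin{equation}\label{modeldelta}
\delta=\int_\cC c_3(N).
\end{equation}
We use (\ref{modeldelta}) as the definition of $\delta$ if the family is not regular.

\subsection{Twisted Sectors}

Suppose $(C,f)$ is a stable map in a setup and $h\ne1$ is an automorphism of it. The {\it stem} of $(C,f,h)$ is the largest connected subcurve that contains the nonconstant component and on which $h$ is the identity. The connected components of the closure of its complement are the {\it ghosts}. The stem may itself contain contracted components.

\begin{lmm}\label{sectors}
In every setup, the twisted sectors of $M_{1,0}$, $M_{1,1}$, and $M_{2,0}$ are as follows.
\begin{center}
\begin{tabular}{llll}
type&sector of&space $B$ of stems&ghosts\\ \hline
(S1)&$M_{1,0}$&$M_{0,1}$&one from $\M_{1,1}$\\
(S2)&$M_{1,1}$&$M_{0,2}$&one from $\M_{1,1}$\\
(S3)&$M_{1,1}$&$M_{0,1}$&one from $\M_{1,2}$, carrying the marked point\\
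(S4)&$M_{2,0}$&$M_{1,1}$&one from $\M_{1,1}$\\
(S5)&$M_{2,0}$&$M_{0,2}$&two from $\M_{1,1}$\\
(S6)&$M_{2,0}$&$M_{0,1}$&one from $\M_{2,1}$\\
(S7)&$M_{2,0}$&$D$&one from $\M_{1,2}$, attached at both points
\end{tabular}
\end{center}
For each type, let $\M$ be the product of the listed spaces of ghosts. Let $S$ run over the sectors of $\M$ on which $h$ acts nontrivially on the cotangent line $\tilde L$ at every attaching point. The contribution of this type to Theorem~\ref{kawasaki} is
\begin{equation}\label{contrib}
\sum_S\Td(T^{\vir}B)\cdot\K(T\M)\cdot
\tr\bigg(W\cdot\frac{\prod_{\mathrm{ghosts}}\Lambda_{-1}(\E\otimes V^\vee)}{\prod_{\mathrm{attaching\ nodes}}(1-L\tilde L)}\bigg)\cap[B\times S],
\end{equation}
divided by $2$ for (S5) and (S7). Here $[B]$ is the virtual class and $L$ is the cotangent line of the stem at the node.
\end{lmm}

\pf (1) Each ghost is contracted by $f$, is preserved by $h$, and is stable as a curve with its special points. If $h$ acted trivially on the cotangent line at an attaching point, it would be the identity on the component through that point, because it has finite order. This contradicts the maximality of the stem. In particular, each ghost has a nontrivial automorphism, and so has positive genus. A ghost of genus $a$ with $r$ attaching points accounts for $a+r-1$ of the genus of $C$. This leaves only the listed possibilities.\\
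(2) The automorphism $h$ acts nontrivially on the gluing parameter of each attaching node. These nodes thus persist under all deformations of $(C,f,h)$, and the ghosts remain contracted. The sectors of each type are therefore the products $B\times S$, up to the interchange of the two attaching points in (S5) and (S7). By the normalization sequence, the virtual tangent bundle restricts to
$$T^{\vir}B+T\M+\sum_{\mathrm{attaching\ nodes}}(L\tilde L)^{-1}-\sum_{\mathrm{ghosts}}\E^\vee\otimes V.$$
The third term has no fixed part. The fixed part of the last term is an obstruction bundle over $B\times S$, and the virtual class of the sector is its Euler class capped with $[B\times S]$. This Euler class, divided by the Todd class of the same bundle, is the fixed factor of $\prod\tr\,\Lambda_{-1}(\E\otimes V^\vee)$. This gives (\ref{contrib}).

\section{The Obstruction Bundle and Integrality}\label{integ}

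\subsection{Elliptic Tails}

For a ghost from $\M_{1,1}$, the fraction in (\ref{contrib}) compares the obstruction bundle $\E^\vee\otimes V$ with the line of gluing parameters. In this subsection, we replace this fraction by an integral K-class.

Let $B=M_{g,1}$ in a setup. Put
$$P(q)=\frac{\Lambda_{-q}(V^\vee)-\Lambda_{-1}(V^\vee\otimes L^{-1})}{1-qL}.$$
The numerator is a polynomial in $q$ that vanishes at $q=L^{-1}$. Thus $P\in K(B)[q]$, and its coefficients are integer combinations of the bundles $\Lambda^iV^\vee\otimes L^j$. Let $N=V-L^{-1}$; on $\cC=M_{0,1}$ this agrees with the earlier notation.

\begin{lmm}\label{tail}
Suppose the virtual dimension of $B$ is less than $m$.\\
(1) If $S$ is a twisted sector of $\M_{1,1}$, then
$$\tr\,P(\E)\cap[B\times S]=\tr\,\frac{\Lambda_{-1}(\E\otimes V^\vee)}{1-L\E}\cap[B\times S].$$
(2) On $B\times\M_{1,1}$, $\ch\,P(\E)=c_{m-1}(N)-\lambda c_{m-2}(N)+$ terms of degree at least $m$.
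\end{lmm}

\pf (1) The eigenvalue of $\E$ on $S$ is not $1$, so $\tr(1-L\E)$ is invertible. The difference of the two sides is then a multiple of $\ch\,\Lambda_{-1}(V^\vee\otimes L^{-1})\cap[B]$. This class is zero, since the Chern character starts in degree $m$.\\
(2) Let $v_1,\ldots,v_m$ be the Chern roots of $V$. The leading term of $\ch\,P(\E)$ is
$$\frac{\prod(v_i+\psi)-\prod(v_i-\lambda)}{\psi+\lambda}=\sum_{j+a+b=m-1}c_j(V)\psi^a(-\lambda)^b.$$
The claim follows from $\lambda^2=0$ and $c(N)=c(V)/(1-\psi)$.

\subsection{Genus One}

\begin{prp}\label{genus1}
If $\beta$ is indecomposable, the number (\ref{n1gen}) is an integer for every $\gamma\in H^4(X;\Z)$. If $m=4$, it is the number $n_1(\gamma)$ of (\ref{n1}).
\end{prp}

\pf (1) Let $M=M_{1,0}$ and let $\iota\colon\cC\times\M_{1,1}\to M$ be the gluing map. Put
$$\nu=p_*\Big(\O_M^{\vir}-\iota_*\big(P(\E)\otimes\O^{\vir}_{\cC\times\M_{1,1}}\big)\Big)\in G(\underline M).$$
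We apply Theorem~\ref{kawasaki} to $M$ and to $\cC\times\M_{1,1}$. The virtual dimension of $\cC$ is $m-1$. By Lemma~\ref{sectors} and (1) of Lemma~\ref{tail}, the twisted contributions to the two terms cancel. By (2) of Lemma~\ref{tail}, $\tau(\nu)$ then has no components of complex dimension above $1$, and its component of dimension $1$ is
$$\tau_1(\nu)=p_*\Big([M_{1,0}]-\iota_*\big((c_{m-1}(N)-\lambda c_{m-2}(N))\cap[\cC\times\M_{1,1}]\big)\Big).$$
Let $\theta\in H^2(M;\Q)=H^2(\underline M;\Q)$ be the integral of $\ev^*\gamma$ over the fibers of the universal curve. The class $\iota^*\theta$ is the pullback of $\pi_*\gamma$ from $F$. Its product with $c_{m-1}(N)$ vanishes on $[\cC]$ for dimensional reasons. Thus
$$\int(e^\theta-1)\cap\tau(\nu)=\int\theta\cap\tau_1(\nu)=\lr\gamma_1+\frac1{24}\int_{[M_{0,0}]}\pi_*\gamma\cdot\pi_*c_{m-2}(N)=n_1(\gamma).$$
(2) Write $\nu=\sum b_j\phi_{j*}\O_{Z_j}$, with $b_j\in\Z$ and $Z_j$ smooth and projective. Each point of $Z_j$ determines an irreducible curve in $X$, the image of the corresponding stable map. These curves sweep out a subvariety $\Gamma_j\subset Z_j\times X$. The class $\phi_j^*\theta$ is the image of $\gamma$ under the correspondence $\Gamma_j$. This can be checked on a generically finite cover of $Z_j$ that maps to $M$, where it holds because the stable maps are birational onto their images. Thus $\phi_j^*\theta$ is the first Chern class of a smooth line bundle on $Z_j$. By the Atiyah-Singer Index Theorem,
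$$n_1(\gamma)=\sum_jb_j\int_{Z_j}\big(e^{\phi_j^*\theta}-1\big)\Td(Z_j)\in\Z.$$
(3) If $m=4$, then $c_2(N)=c_2+\psi^2$. On every $\P^1$-bundle, $\pi_*\psi^2=0$. The last term in (\ref{n1gen}) is therefore $\frac1{24}\lr{\gamma,c_2}_0$.

\subsection{Genus Two}\label{genus2}

In this subsection $m=4$. Define a constant $\kappa$ by
\begin{equation}\label{kappa}
\kappa=\sum_S\int_S\K(T\M_{1,2})\cdot\tr\,\frac{(1-\E)^4}{(1-L_1)(1-L_2)},
\end{equation}
where $S$ runs over the sectors of $\M_{1,2}$ on which both $L_1$ and $L_2$ have nontrivial eigenvalues. For a setup, or for any family of lines, put
\begin{equation}\label{Idef}
I=\int_{[M_{2,0}]}1+\frac1{24}\int_{[M_{1,1}]}\big(c_2(V)+c_1(V)\psi\big)+\frac\kappa2\,\delta.
\end{equation}

If $\pi\colon\cC\to F$ is a $\P^1$-bundle, $V$ is a rank-$4$ bundle on $\cC$, and $\alpha\in H_*(F;\Q)$, a {\it genus-zero functional} is an expression
$$\Phi(\cC,V;\alpha)=\int_\cC\Theta_1\cap\pi^*\alpha+\int_{\cC\times_F\cC}\Theta_2\cap(\pi\times\pi)^*\alpha.$$
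Here $\Theta_1$ and $\Theta_2$ are fixed power series with complex coefficients in the Chern classes of $V$ and $T_\pi$ on the factors and in the class of the diagonal. Such a functional is linear in $\alpha$, and is compatible with pushing $\alpha$ forward and pulling $(\cC,V)$ back.

\begin{prp}\label{congr}
There exists a genus-zero functional $\Phi$ such that
$$I+\Phi\big(\cC,V;\tau(\O_F^{\vir})\big)\in\Z$$
for every setup with $m=4$.
\end{prp}

\pf (1) Write $P(q)=\sum P_jq^j$ on $M_{1,1}$ and put
$$\Xi=\sum_j\chi(\M_{1,1},\E^j)\,P_j\in K(M_{1,1}).$$
We apply Theorem~\ref{kawasaki} to the integer
\begin{equation}\label{diff}
\chi\big(M_{2,0},\O^{\vir}\big)-\chi\big(M_{1,1},\Xi\otimes\O^{\vir}\big).
\end{equation}
The untwisted contribution to the first term is $\int_{[M_{2,0}]}1$, since the virtual dimension is at most $0$. To find the untwisted contribution to the second Euler characteristic, we expand each $\chi(\M_{1,1},\E^j)$ by Kawasaki's formula. The virtual dimension of $M_{1,1}$ is at most $2$, so Lemma~\ref{tail} applies. By (1) of that lemma, the twisted sectors of $\M_{1,1}$ give exactly the contribution of (S4). By (2), the untwisted sector gives $-\frac1{24}\int_{[M_{1,1}]}c_2(N)$. Thus (S4) cancels, and (\ref{diff}) equals
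$$\int_{[M_{2,0}]}1+\frac1{24}\int_{[M_{1,1}]}\big(c_2(V)+c_1(V)\psi+\psi^2\big)
+\mathrm{(S5)}+\mathrm{(S6)}+\mathrm{(S7)}-\mathrm{(S2)}-\mathrm{(S3)}.$$
(2) The virtual dimension of $D$ is at most $0$. In (\ref{contrib}) for (S7), we may thus replace $V$ by $\O^4$ and the cotangent lines of the stem by $\O$. This contribution is $\frac\kappa2\delta$.\\
(3) For (S2), (S3), (S5), and (S6), the space $B$ is $\cC$ or $\cC\times_F\cC$. Its cotangent lines and its tangent bundle relative to $F$ are expressed in terms of $T_\pi$ and the diagonal, and
$$\Td(T^{\vir}F)\cap[M_{0,0}]=\tau(\O_F^{\vir}).$$
Integrating (\ref{contrib}) over $S$, we find that each of these four contributions is a genus-zero functional of $\tau(\O_F^{\vir})$ that is independent of the setup.\\
(4) It remains to treat $\psi^2$. On the stack of nodal genus-one curves, $12\lambda$ is the divisor of nonseparating nodes. By Mumford's formula \cite{Mu}, the integral of $\psi^2$ over the fibers is $12\lambda$ minus the total boundary. It is therefore minus the divisor of separating nodes. By stability and (1) of Lemma~\ref{indec}, a separating node on a point of $M_{1,0}$ cuts off a contracted genus-one curve. Thus
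$$\int_{[M_{1,1}]}\psi^2=-\int_{[\cC\times\M_{1,1}]}c_4(\E^\vee\otimes V)=\frac1{24}\int_{[\cC]}c_3(V).$$
This is also a genus-zero functional of $\tau(\O_F^{\vir})$.

\begin{crl}\label{nonreg}
For every family of lines, regular or not, $I+\Phi(\cC,V;\tau(\O_F))\in\Z$.
\end{crl}

\pf Let $A$ be an ample line bundle on $\cC$. For all large $j$, the bundle $\mathrm{Hom}(T_\pi,V\otimes A^j)$ is globally generated. Its rank is $4$ and $\dim\cC\le3$, so it has a nowhere vanishing section. The family $(F,\cC,V\otimes A^j)$ can thus be made regular, and Proposition~\ref{congr} applies to it. By (\ref{modelclass}), (\ref{modeldelta}), and Grothendieck-Riemann-Roch, the value of $I+\Phi$ on this family is a polynomial in $j$. A polynomial whose values at all large integers are integers also has an integer value at $j=0$.

\begin{prp}\label{genus2prp}
If $m=4$ and $\beta$ is indecomposable, then $\nod$ and $n_2$ are integers.
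\end{prp}

\pf The first claim is Lemma~\ref{double}. Take $F_i$ and $a_i$ as in (3) of Lemma~\ref{indec}. Pulling back $\cC$ and $V=TX$ to $F_i$, we obtain families of lines $(F_i,\cC_i,V_i)$. Denote their invariants (\ref{Idef}) by $I_i$, and that of $(X,\beta)$ by $I_X$. Since
$$\Phi\big(\cC,V;\tau(\O_F^{\vir})\big)=\sum_ia_i\,\Phi\big(\cC_i,V_i;\tau(\O_{F_i})\big),$$
Proposition~\ref{congr} and Corollary~\ref{nonreg} give
$$I_X-\sum_ia_iI_i\in\Z.$$
If $\dim F_i<2$, then $I_i=0$ for dimensional reasons. Put
$$e=\lr{c_2,c_2}_0=\int_{[M_{0,0}]}(\pi_*c_2)^2.$$
By Lemma~\ref{value} and (\ref{modeldelta}),
$$I_X=\lr{\ }_2+\frac{\lr{c_2}_1}{24}+\frac\kappa2\,\delta,\qquad
\sum_ia_iI_i=\frac e{1152}-\frac e{576}+\frac\kappa2\int_{[\cC]}c_3(N).$$
The number $\nod$ is half of $\delta-\int_{[\cC]}c_3(N)$. We conclude that
$$\lr{\ }_2+\frac{\lr{c_2}_1}{24}+\frac e{1152}+\kappa\nod\in\Z.$$
By (\ref{n1}) and (\ref{n2}), the left-hand side is $n_2+(\kappa+\frac1{24})\nod$. The last term is an integer by Lemmas~\ref{bridge} and~\ref{double}.

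\subsection{The Integrality Theorem}

\begin{thm}\label{main}
Let $X$ be a smooth projective holomorphic symplectic variety of dimension $m\ge4$ and $\beta\in H_2(X;\Z)$ a nonzero class. Suppose either $X$ is simply connected and $\beta$ is primitive, or $\beta$ is indecomposable. Then\\
(1) $\lr{\gamma_1,\ldots,\gamma_k}_0\in\Z$ for all $\gamma_1,\ldots,\gamma_k\in H^*(X;\Z)$;\\
(2) $n_1(\gamma)\in\Z$ for all $\gamma\in H^4(X;\Z)$, where $n_1(\gamma)$ is given by (\ref{n1gen}) and, if $m=4$, equivalently by (\ref{n1});\\
(3) if $m=4$, the numbers $\nod$ and $n_2$ of (\ref{nod}) and (\ref{n2}) are integers.
\end{thm}

\pf Suppose first that $\beta$ is indecomposable. By Lemma~\ref{indec}, $M_{0,k}$ is a scheme. Its virtual class is thus an integral homology class, which gives (1). Claims (2) and (3) are Propositions~\ref{genus1} and~\ref{genus2prp}.

Suppose $X$ is simply connected and $\beta$ is primitive. We can assume that $\beta$ is effective. By the Beauville-Bogomolov Decomposition \cite{Be}, $X$ is a product of irreducible holomorphic symplectic varieties. If $\beta$ has nonzero components in two factors, all the numbers in question vanish by (R3). Otherwise, $\beta$ is a primitive class on one factor. We deform this factor as in Lemma~\ref{deform}. The class $\beta$ becomes indecomposable on the product, since an effective summand of $\beta$ projects to zero in the other factors. By (R2), the numbers in question do not change.

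\section{Technical Issues}\label{tech}

\subsection{The Contribution of a Family of Lines}

\begin{lmm}\label{value}
Suppose $(F,\cC,V)$ is a family of lines such that $\dim F=2$ and $c_1(V)=c_3(V)=0$ rationally. If $w=\pi_*c_2(V)\in H^2(F;\Q)$, then
$$\int_{[M_{1,1}]}c_2(V)=-\frac1{24}\int_Fw^2,\qquad
\int_{[M_{2,0}]}1=\frac1{1152}\int_Fw^2.$$
\end{lmm}

\pf (1) The space $M_{1,0}=\cC\times\M_{1,1}$ is smooth and of the expected dimension, and $\Ob(N)=\E^\vee\otimes N$. The integral of $c_2(V)$ over the fibers of the universal curve is the pullback of $w$. The first integral is therefore
$$\int_{\cC\times\M_{1,1}}w\big(c_3(N)-\lambda c_2(N)\big)=-\frac1{24}\int_Fw\cdot\pi_*\big(c_2(V)+\psi^2\big)=-\frac1{24}\int_Fw^2.$$
(2) The space $M_{2,0}$ is the bundle with fiber $\M_{2,0}(\P^1,1)$ associated to the $PGL_2$-bundle $\cC\to F$. By Grothendieck-Riemann-Roch, $\ch\,\Ob(V)$ is the pushforward from $M_{2,0}\times_F\cC$ of the product of $\ch\,V$ with a class induced by a fixed $PGL_2$-equivariant class. The rational $PGL_2$-equivariant cohomology of $(\P^1)^k$, for $k\ge1$, is generated by the classes $\psi$ of the factors. It follows that the pushforward of $[M_{2,0}]$ to $F$ is a universal polynomial of degree $2$ in the classes $\pi_*(\psi^i\,\ch_jV)$. Since $\ch_1V$, $\ch_3V$, and $\pi_*\psi^2$ vanish, it has the form
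\begin{equation}\label{univ}
x\,\pi_*\psi^3+y\,\pi_*\big(\psi c_2(V)\big)+z\,w^2
\end{equation}
for some constants $x,y,z$. This formula holds over every base, and so equivariantly over a point.\\
(3) Let a two-dimensional torus act on $\cC=\P^1$ with tangent weights $t$ at $0$ and $-t$ at $\infty$. Let $A$ be a line bundle of degree $k$, with weights $u_0$ at $0$ and $u_\infty=u_0-kt$ at $\infty$, where $t$ and $u_0$ are independent. Take
$$V=T_\pi\oplus T_\pi^{-1}\oplus A\oplus A^{-1}.$$
The fixed maps have contracted curves attached at $0$ and $\infty$. We use virtual localization \cite{GP}, Mumford's relation $c(\E)c(\E^\vee)=1$, and the values
$$\int_{\M_{g,1}}\psi^{3g-2}=\frac1{24^gg!}\qquad(g=1,2).$$
A contracted curve of genus $g$ at $0$ contributes the factor
$$\int_{\M_{g,1}}\frac{e(\E^\vee\otimes V|_0)}{t(t-\psi)}=\int_{\M_{g,1}}\frac{(tu_0)^{2g}}{t(t-\psi)}=\frac1{g!}\Big(\frac{u_0^2}{24t}\Big)^g.$$
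The factor at $\infty$ is obtained by replacing $(t,u_0)$ with $(-t,u_\infty)$. Since $w=-(u_0^2-u_\infty^2)/t$, the total in genus two is $\frac12(w/24)^2$. In this example,
$$\pi_*\psi^3=-2t^2,\qquad \pi_*\big(\psi c_2(V)\big)=2t^2+u_0^2+u_\infty^2.$$
If $k=0$, these two classes are linearly independent and $w=0$. Thus $x=y=0$ in (\ref{univ}). If $k=1$, then $w\ne0$, and so $z=1/1152$.

\subsection{Elliptic Bridges and Double Points}

\begin{lmm}\label{bridge}
The constant (\ref{kappa}) satisfies $\kappa+\frac1{24}\in\Z$.
\end{lmm}

\pf Let $D_0\subset\M_{1,2}$ be the divisor of curves with both marked points on a rational tail. It is isomorphic to $\M_{1,1}$, with conormal bundle $\E$. Over $D_0$, all automorphisms act trivially on $L_1$ and $L_2$. Away from $D_0$, we have $L_1\cong L_2\cong\E$, and every nontrivial automorphism acts nontrivially on this line. The sectors in (\ref{kappa}) are thus the twisted sectors that are disjoint from $D_0$, and the fraction equals $(1-\E)^2$ on them. All other twisted sectors lie in $D_0$.

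We apply Kawasaki's formula to $\chi(\M_{1,2},(1-\E)^2)$. The untwisted contribution vanishes, since $\lambda^2=0$. The sectors in $D_0$ contribute the twisted part of $\chi(\M_{1,1},1-\E)$, because the conormal bundle cancels one factor of $1-\E$. The untwisted part of the latter Euler characteristic is $-\frac1{24}$. Thus
$$\chi\big(\M_{1,2},(1-\E)^2\big)=\kappa+\chi\big(\M_{1,1},1-\E\big)+\frac1{24}.$$

\begin{lmm}\label{double}
If $m=4$ and $\beta$ is indecomposable, then $\nod\in\Z$.
\end{lmm}

\pf By (3) of Lemma~\ref{indec}, it is sufficient to prove the following. If $\cC\to F$ is a $\P^1$-bundle over a smooth projective surface, $f\colon\cC\to X$ is a morphism, and $N=f^*TX-T_\pi$, then
$$\int_Z(f\times f)^*\Delta_X\equiv\int_\cC c_3(N)\pmod2,\qquad\hbox{where}\quad Z=\cC\times_F\cC.$$
Let $W$ be the K-theoretic pullback of the structure sheaf of the diagonal by $f\times f$. It is equivariant with respect to the interchange of the factors of $Z$. Since $\dim Z=4$, the left-hand side is $\chi(Z,W)$. The dimension of a virtual representation of $\Z/2$ has the same parity as the trace of the involution. The fixed locus of the involution is the diagonal $\cC$. By the Holomorphic Lefschetz Formula, the trace is
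$$\int_\cC\Td(\cC)\,\frac{\ch\,\Lambda_1(f^*TX^\vee)}{\ch\,\Lambda_1(T_\pi^\vee)}.$$
The class $N$ has rank $3$ and $\dim\cC=3$, so $\Lambda^iN^\vee$ vanishes rationally for $i\ge4$. The trace is therefore
$$\sum_{i=0}^3\chi(\cC,\Lambda^iN^\vee)\equiv\sum_{i=0}^3(-1)^i\chi(\cC,\Lambda^iN^\vee)=\int_\cC c_3(N)\pmod2.$$

\subsection{Deformation to an Indecomposable Class}

The following argument is standard; we include it for completeness.

\begin{lmm}\label{deform}
Suppose $Y$ is a projective irreducible holomorphic symplectic variety of any dimension and $\beta$ is a primitive curve class. There is a small deformation of $Y$, along which $\beta$ remains a Hodge class, to a projective variety on which $\beta$ is indecomposable.
\end{lmm}

\pf If $\beta$ is a sum of two nonzero effective classes, they cannot both be proportional to $\beta$, since $\beta$ is primitive. This proves the lemma if $h^{1,1}(Y)=1$, so we assume that $h^{1,1}(Y)\ge2$.

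Let $\sigma_s$ be the symplectic form on the fiber $Y_s$ of the universal deformation. By the Local Torelli Theorem \cite{Be}, the locus $H_\beta$ where $\beta$ is a Hodge class is the smooth hypersurface $\int_\beta\sigma_s=0$. It is not contained in $H_{\beta'}$ unless $\beta'$ is proportional to $\beta$. Choose a smooth family of K\"ahler forms over a small compact neighborhood of the origin. Curves of area at most that of $\beta$ in these fibers represent only finitely many homology classes. Thus $\beta$ is indecomposable on $Y_s$ for all $s$ in a nonempty open subset $U$ of $H_\beta$.

Take $s_0\in U$, and let $Q$ be the Beauville-Bogomolov form. Choose a K\"ahler class $\omega$ on $Y_{s_0}$ that is not proportional to the $Q$-dual of $\beta$. The function $s\mapsto Q(\sigma_s,\omega)$ on $H_\beta$ vanishes at $s_0$ and has nonzero differential there. For a rational class $\omega'$ close to $\omega$, the equation $Q(\sigma_s,\omega')=0$ therefore has a solution $s\in U$ close to $s_0$. The class $\omega'$ is then a rational K\"ahler class on $Y_s$, and so $Y_s$ is projective.

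\end{document}
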